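\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}

\title{\bf Simple Proofs for Mechanism Design under Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives short proofs of the two main results of Lopomo, Rigotti, and
Shannon (2021a) on mechanisms that tolerate misspecified beliefs. The first
says that robust incentive compatibility forces an ex post envelope condition
when beliefs are fully overlapping. We derive it from Fatou's lemma, using
neither an envelope theorem nor the almost everywhere differentiability of
Lipschitz functions. The second says that probabilistic independence permits
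virtual surplus extraction. We derive it, under weaker hypotheses, from a
single separation of two compact convex sets. We also make explicit a
measurability condition used in the original proof of the first result, and
show that it cannot be omitted.
\end{abstract}

\section{Introduction}

This paper revisits the model of Lopomo, Rigotti, and Shannon (2021a),
henceforth LRS. Each type of an agent holds a set of beliefs about a verifiable
state, and truthful reporting must be optimal under every belief in the set.
LRS establish two main results in this model. We give a simpler proof of each.

The first is their central theorem. If nearby types share a rich enough set of
beliefs, then the envelope formula holds state by state (their Theorem 9, with
Theorems 3 and 6 as the quasilinear and auction cases). We keep their plan of
fixing a shared belief, computing the interim payoff, and then varying the
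belief. The change is in the computation. LRS differentiate the interim payoff
almost everywhere, identify the derivative by a nonsmooth envelope theorem of
Clarke (1983), and integrate back. We observe instead that every difference
quotient of this payoff has the same integral, and that the incentive
constraints bound forward quotients from below and backward quotients from
above. Fatou's lemma then gives the formula.

The original proof exchanges two integrals by Tonelli's theorem. This requires
more measurability than LRS state, so we record the exchange as an assumption.
It holds for every Borel mechanism. It is also implied by the conclusion of the
theorem, so our statement covers every case in which theirs is true. Under the
continuum hypothesis, we show by example that theirs can fail without it. The
leading application, that monotone robust mechanisms are ex post incentive
compatible, turns out not to need it.

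The second result is that the designer can extract virtually all surplus when
the belief sets satisfy probabilistic independence (their Theorem 11). The
proof in LRS uses seven lemmas, infinite-dimensional Lagrangian duality,
Ekeland's variational principle, subdifferentials of integral functionals, and
the Debreu integral. We construct the contract of each type separately, as one
separating hyperplane. This also removes their assumptions of norm compactness
and norm continuity.

Our first argument is related to work on envelope theorems. The shortest
earlier route we know replaces Clarke's theorem by Theorem 2 of Milgrom and
Segal (2002). That route still rests on Lebesgue's theorem that an absolutely
continuous function is differentiable almost everywhere and is the integral of
its derivative. Our proof dispenses with this theorem. The idea of integrating
before differentiating is due in this context to Sinander (2022), who
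integrates the payoffs from shifted reports. Liu (2026) shows that those
payoffs need not be measurable, and repairs the argument under an added
hypothesis. We integrate only shifts of the truthful payoff, which is
continuous. Applying Fatou's lemma to difference quotients is itself a textbook
device for bounding the integral of the derivative of a monotone function
(Royden and Fitzpatrick, 2010, Chapter 6). Oll\'ar and Penta (2025) obtain
related revenue equivalence results under general belief restrictions.

Our second argument is related to work on correlated information. Separation is
the classical method with finitely many types (Cr\'emer and McLean, 1988), and
Lopomo, Rigotti, and Shannon (2018) extend it to sets of beliefs. For a
continuum of types with single beliefs, McAfee and Reny (1992) use a
generalization of the Stone--Weierstrass theorem. Lopomo, Rigotti, and Shannon
(2021b) give two further proofs of that result: a geometric one for finitely
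many states, and a general one by duality that builds on Rahman (2012). We
separate in a space with one extra coordinate for the surplus. This device is
borrowed from the treatment of concave envelopes in Choquet theory (Phelps,
2001, Section 3).

Section 2 sets out the model and proves the envelope theorem. Section 3 treats
monotone mechanisms, section 4 treats surplus extraction, and section 5
concludes. The example on measurability is in the appendix; none of the proofs
of the theorems depends on it.

\section{The General Model}

We work directly with general payoffs, since the quasilinear and auction models
are special cases. Sections 2.1 and 2.2 recall the definitions of LRS, and
section 2.3 contains the proof.

\subsection{Setup}

Types lie in $T=[0,1]$, states in a compact metric space $S$, and outcomes in a
topological space $O$. We write $C(S)$ for the continuous real functions on
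$S$, and $\Delta(S)$ for the Borel probability measures with the weak$^*$
topology. The agent has payoff $u:O\times T\times S\to\mathbf R$, and type $t$
has a set of beliefs $\Pi(t)\subseteq\Delta(S)$. A mechanism is a map
$\phi:T\times S\to O$ that is Borel in $s$ for each report.

\begin{assumption}\label{a:smooth}
For each $t$, $u(\cdot,t,\cdot)$ is Borel. The derivative
$u_2=\partial u/\partial t$ exists everywhere, and $|u_2|\le L$ for a constant
$L$.
\end{assumption}

LRS also take $u_2\geq 0$, which we do not need. Expected payoffs in incentive
constraints are understood to be finite. Given $\phi$, put
\[
U(t,s)=u(\phi(t,s),t,s),\qquad D(t,s)=u_2(\phi(t,s),t,s).
\]
Both are Borel in $s$, the second as a limit of difference quotients.

\begin{definition}
The mechanism is \emph{robust incentive compatible} if
\[
E_\pi[U(t,s)]\ge E_\pi[u(\phi(\theta,s),t,s)]
\qquad\forall t,\theta\in T,\ \forall\pi\in\Pi(t).
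\]
It is \emph{ex post incentive compatible} if
$U(t,s)\ge u(\phi(\theta,s),t,s)$ for all $t,\theta,s$. It satisfies the
\emph{ex post envelope condition} if
\begin{equation}\label{e:env}
U(b,s)-U(a,s)=\int_a^b D(t,s)\,dt\qquad\forall a,b\in T,\ \forall s\in S.
\end{equation}
\end{definition}

\subsection{Fully Overlapping Beliefs}

For $J\subseteq T$, let $\Pi_J=\bigcap_{t\in J}\Pi(t)$ be the beliefs shared by
the types in $J$.

\begin{definition}
A set $\Pi\subseteq\Delta(S)$ has \emph{full dimension} if $g=0$ is the only
Borel function with $E_\pi[g]=0$ for all $\pi\in\Pi$. Beliefs are \emph{fully
overlapping} if every type has a neighborhood $J$ for which $\Pi_J$ has full
dimension.
\end{definition}

Shrinking $J$ enlarges $\Pi_J$, so we can always take $J$ to be an interval.

To pass from expectations to states, LRS exchange the integral in
\eqref{e:env} with $E_\pi$ and apply full dimension to the result. The next
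assumption says that this step is legitimate.

\begin{assumption}\label{a:fubini}
For $a<b$ in $T$, the function $s\mapsto\int_a^bD(t,s)\,dt$ is defined and
Borel, and
\[
E_\pi\Big[\int_a^bD(t,s)\,dt\Big]=\int_a^bE_\pi[D(t,s)]\,dt
\qquad\forall\pi\in\Pi_{[a,b]}.
\]
\end{assumption}

Since $D$ is bounded, Fubini's theorem gives Assumption \ref{a:fubini} whenever
$D$ is jointly measurable, and in particular whenever $\phi$ is Borel.

\subsection{Main Result}

We begin with a fact about functions of one variable.

\begin{lemma}\label{l:fatou}
Let $V:[a,b]\to\mathbf R$ be Lipschitz, and let $m:[a,b]\to\mathbf R$ be any
function such that, at each $t\in(a,b)$,
\[
V(t+h)-V(t)\ge m(t)h+o(h)\qquad\text{as }h\to0.
\]
Then $m$ is Lebesgue integrable and $V(b)-V(a)=\int_a^bm(t)\,dt$.
\end{lemma}

\begin{proof}
Extend $V$ to $\mathbf R$ by $V(a)$ on the left and $V(b)$ on the right. The
quotients $Q_h(t)=(V(t+h)-V(t))/h$ are continuous in $t$ and uniformly bounded.
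For $0<|h|\le1$,
\[
\int_{a-1}^{b+1}Q_h=\frac1h\int_{b+1}^{b+1+h}V-\frac1h\int_{a-1}^{a-1+h}V
=V(b)-V(a).
\]
Let $m^+=\liminf_nQ_{1/n}$ and $m^-=\limsup_nQ_{-1/n}$. Both vanish outside
$[a,b]$, so Fatou's lemma gives
\[
\int_a^bm^+\le V(b)-V(a)\le\int_a^bm^-.
\]
But $m^-\le m\le m^+$ on $(a,b)$ by hypothesis. Hence these three functions
agree almost everywhere, and both inequalities are equalities.
\end{proof}

\begin{theorem}\label{t:env}
Under Assumptions \ref{a:smooth} and \ref{a:fubini}, if beliefs are fully
overlapping and $\phi$ is robust incentive compatible, then $\phi$ satisfies
the ex post envelope condition.
\end{theorem}

\begin{proof}
Fix $a<b$ and $\pi\in\Pi_{[a,b]}$, and let $V(t)=E_\pi[U(t,s)]$. For
$t,t+h\in[a,b]$, type $t+h$ does not gain by reporting $t$, so
\begin{equation}\label{e:ic}
V(t+h)-V(t)\ge E_\pi\big[u(\phi(t,s),t+h,s)-u(\phi(t,s),t,s)\big].
\end{equation}
The term in brackets is at most $L|h|$ in absolute value. Exchanging the two
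types therefore shows that $V$ is Lipschitz, and bounded convergence shows that
the right side is $hE_\pi[D(t,s)]+o(h)$. By Lemma \ref{l:fatou},
\begin{equation}\label{e:interim}
V(b)-V(a)=\int_a^bE_\pi[D(t,s)]\,dt.
\end{equation}
Put $R(t,s)=U(t,s)-\int_0^tD(\tau,s)\,d\tau$. By Assumption \ref{a:fubini},
\eqref{e:interim} says that $E_\pi[R(b,s)-R(a,s)]=0$. If $a$ and $b$ lie in an
interval $J$ for which $\Pi_J$ has full dimension, it follows that
$R(b,\cdot)=R(a,\cdot)$. Thus $t\mapsto R(t,\cdot)$ is locally constant on the
connected set $T$. It is therefore constant, which is \eqref{e:env}.
\end{proof}

\begin{remark}
Equation \eqref{e:interim} was obtained without Assumption \ref{a:fubini}. If
\eqref{e:env} holds, its right side is Borel in $s$, and taking expectations
and comparing with \eqref{e:interim} yields Assumption \ref{a:fubini}. The
assumption is thus necessary for the conclusion. The appendix shows that it
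cannot be deduced from the other hypotheses.
\end{remark}

\begin{remark}
In the leading examples the assumption holds automatically. Suppose every type
has an interval neighborhood $J$ such that each Dirac measure $\delta_s$ is a
finite linear combination of elements of $\Pi_J$. Since \eqref{e:interim} is
linear in $\pi$, it then holds for $\delta_s$, which gives \eqref{e:env}
directly. This covers all fully overlapping beliefs when $S$ is finite. It also
covers the case in which $\Pi_J$ contains an $\varepsilon$-contamination set
$\{(1-\varepsilon)\pi_0+\varepsilon\pi:\pi\in\Delta(S)\}$ with $\varepsilon>0$.
\end{remark}

\section{Monotone Mechanisms and Auctions}

A mechanism has \emph{ex post monotone type sensitivity} if
$u_2(\phi(\theta,s),t,s)$ is non-decreasing in $\theta$ for all $t$ and $s$.
The next result is Theorem 10 of LRS. It does not require Assumption
\ref{a:fubini}.

\begin{theorem}\label{t:epic}
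Under Assumption \ref{a:smooth}, if beliefs are fully overlapping and $\phi$ is
robust incentive compatible and has ex post monotone type sensitivity, then
$\phi$ is ex post incentive compatible.
\end{theorem}

\begin{proof}
For $\tau>0$, let $w(\tau,s)$ be the supremum of $u_2(\phi(r,s),\tau,s)$ over
rational $r\in[0,\tau)$. For fixed $r$, $u(\phi(r,s),\tau,s)$ is Borel in $s$
and continuous in $\tau$, so it and its derivative are jointly Borel. Hence $w$
is bounded and jointly Borel, and $W(t,s)=\int_0^tw(\tau,s)\,d\tau$ is Borel in
$s$.

By monotonicity, $w(\tau,s)-u_2(\phi(t,s),\tau,s)$ is non-negative for $\tau>t$
and non-positive for $\tau<t$. Integrating from $t$ to $t'$, and applying Lemma
\ref{l:fatou} to $u(\phi(t,s),\cdot,s)$, gives
\begin{equation}\label{e:W}
W(t',s)-W(t,s)\ge u(\phi(t,s),t',s)-u(\phi(t,s),t,s)\qquad\forall t,t',s.
\end{equation}
So $E_\pi[W(\cdot,s)]$ satisfies \eqref{e:ic}, and therefore \eqref{e:interim}.
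Consequently $E_\pi[U(t,s)-W(t,s)]$ takes the same value at $t=a$ and $t=b$
whenever $\pi\in\Pi_{[a,b]}$. By full dimension and connectedness, as before,
$U-W$ does not depend on $t$. We may then replace $W$ by $U$ in \eqref{e:W},
which leaves $U(t',s)\ge u(\phi(t,s),t',s)$.
\end{proof}

For the quasilinear model, let an outcome be a pair
$(q,p)\in[0,1]\times\mathbf R$ and let $u=tq-p$, so that $D(t,s)=q(t,s)$.
Theorems \ref{t:env} and \ref{t:epic} become Theorems 3 and 4 of LRS. For
bidder $i$ in an auction, let $s=t_{-i}$ and $u=v_i(t_i,t_{-i})q_i-p_i$, where
$\partial v_i/\partial t_i$ is non-negative and, as in their proof, bounded.
Applying our two theorems to each bidder gives their Theorems 6 and 7.

\section{Robustness and Surplus Extraction}

We turn to the second main result. Type $t$ has surplus $v(t)$, where
$v:T\to\mathbf R$ is continuous, and a contract is a payment $c\in C(S)$. In
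this section $T$ can be any compact metric space.

\begin{assumption}\label{a:graph}
Each $\Pi(t)$ is nonempty and convex, and the graph
$G=\{(t,\pi):\pi\in\Pi(t)\}$ is closed in $T\times\Delta(S)$.
\end{assumption}

LRS assume that $\Pi$ is norm continuous, with nonempty, convex, norm compact
values. This makes $G$ compact for the norm topology, so it implies Assumption
\ref{a:graph}. The norm and weak$^*$ topologies then agree on $G$, and give the
same Borel selections.

\begin{definition}
\emph{Virtual extraction} holds if, for every continuous $v$ and every
$\varepsilon>0$, there are contracts $\{c_t:t\in T\}$ such that
\[
v(t)-E_\pi[c_t]\ge0\quad\text{and}\quad v(t)-E_\pi[c_{t'}]\le\varepsilon
\qquad\forall t,t'\in T,\ \forall\pi\in\Pi(t).
\]
\end{definition}

\begin{definition}
Types satisfy \emph{probabilistic independence} if, for every $t_0\in T$, every
$\mu\in\Delta(T)$, and every Borel selection $t\mapsto\pi(t)\in\Pi(t)$,
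\[
\int\pi(t)\,\mu(dt)\in\Pi(t_0)\ \Rightarrow\ \mu=\delta_{t_0}.
\]
\end{definition}

We use three standard facts. Let $\mathcal M(S)$ be the space of finite signed
measures with the weak$^*$ topology, whose dual is $C(S)$.
\begin{itemize}
\item[(a)] Disjoint nonempty compact convex sets in a locally convex space are
strictly separated by a continuous linear functional (Rudin, 1991, Theorem
3.4). In particular, a closed convex subset of $\Delta(S)$ contains the mean of
any probability measure concentrated on it.
\item[(b)] A probability measure $\rho$ on a product of two compact metric
spaces can be written as $\rho(dt,d\pi)=\mu(dt)\rho_t(d\pi)$, where $\mu$ is
its first marginal and $t\mapsto\rho_t$ is a Borel family of probability
measures (Dudley, 2002, Section 10.2).
\item[(c)] A correspondence between compact metric spaces with nonempty values
and closed graph has a Borel selection (Kuratowski and Ryll-Nardzewski, 1965).
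\end{itemize}

\begin{theorem}\label{t:extract}
Under Assumption \ref{a:graph}, probabilistic independence implies virtual
extraction.
\end{theorem}

\begin{proof}
Fix $v$, $\varepsilon$, and a type $t_0$. In $\mathcal M(S)\times\mathbf R$,
consider
\[
K=\Big\{\Big(\int\pi\,d\rho,\int v(t)\,d\rho\Big):\rho\in\Delta(G)\Big\},
\qquad F=\Pi(t_0)\times\{v(t_0)+\varepsilon\}.
\]
Both sets are compact and convex, the first as a continuous affine image of
$\Delta(G)$.

They are also disjoint. Suppose $\int\pi\,d\rho\in\Pi(t_0)$, and decompose
$\rho$ as in (b). For $\mu$-almost every $t$, $\rho_t$ is concentrated on
$\Pi(t)$, so its mean $\pi(t)$ lies in $\Pi(t)$. On the remaining null set,
define $\pi(t)$ by the selection in (c). Then
$\int\pi(t)\,\mu(dt)=\int\pi\,d\rho\in\Pi(t_0)$, so $\mu=\delta_{t_0}$. Hence
$\int v(t)\,d\rho=v(t_0)\neq v(t_0)+\varepsilon$.

Since $K$ contains $(\pi,v(t))$ for each $(t,\pi)\in G$, separating $K$ from
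$F$ gives $c\in C(S)$ and $\alpha\in\mathbf R$ such that
\[
E_\pi[c]-\alpha v(t)>E_{\pi_0}[c]-\alpha\big(v(t_0)+\varepsilon\big)
\qquad\forall(t,\pi)\in G,\ \forall\pi_0\in\Pi(t_0).
\]
Taking $(t,\pi)=(t_0,\pi_0)$ shows that $\alpha>0$, so we may scale to
$\alpha=1$. Adding a constant to $c$ preserves the inequality, so we may also
assume that
\[
\max_{\pi_0\in\Pi(t_0)}E_{\pi_0}[c]=v(t_0).
\]
Then $c$ leaves type $t_0$ a non-negative surplus under each of its beliefs. At
a maximizing $\pi_0$, the inequality reads $v(t)-E_\pi[c]<\varepsilon$ for all
$(t,\pi)\in G$. Set $c_{t_0}=c$.
\end{proof}

\begin{remark}
LRS also obtain a finite menu, and a menu that is continuous in the type. Both
follow by compactness. The contract $c_{t_0}-\varepsilon$ leaves every type
less than $2\varepsilon$. Since $G$ is compact, it leaves all types in some
neighborhood of $t_0$ a positive surplus under each of their beliefs. A finite
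subcover of these neighborhoods gives a finite menu. Averaging its contracts
with a subordinate partition of unity gives a menu in $C(T\times S)$ with the
same bounds.
\end{remark}

\begin{remark}
As in McAfee and Reny (1992), the converse holds as well. Suppose
$\pi_0=\int\pi(t)\,\mu(dt)\in\Pi(t_0)$, and let $v(t)$ be the distance from $t$
to $t_0$. Integrating $v(t)\le E_{\pi(t)}[c_{t_0}]+\varepsilon$ gives
$\int v\,d\mu\le E_{\pi_0}[c_{t_0}]+\varepsilon\le\varepsilon$. As
$\varepsilon$ is arbitrary, $\mu=\delta_{t_0}$.
\end{remark}

\section{Conclusion}

Both main results of LRS rest on little machinery. The ex post envelope
condition holds because incentive constraints bound the difference quotients of
a payoff from both sides, while the integral of those quotients is fixed.
Virtual extraction holds because probabilistic independence makes two compact
convex sets disjoint, and a hyperplane between them is a contract.

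\section{Appendix}

This appendix shows that Assumption \ref{a:fubini} cannot be deleted from
Theorem \ref{t:env}, even in the quasilinear model. The example assumes the
continuum hypothesis. That hypothesis is consistent with the usual axioms of
set theory, so those axioms, if consistent, cannot prove the theorem without
Assumption \ref{a:fubini}. The use of a well-ordering follows Sierpi\'nski's
(1920) example on iterated integrals.

\begin{proposition}
Assume the continuum hypothesis. There are a compact metric space $S$, a set
$\Pi\subseteq\Delta(S)$ of full dimension, and a quasilinear mechanism $(q,p)$,
Borel in $s$ for each report, with the following properties. The mechanism is
robust incentive compatible for $\Pi(t)\equiv\Pi$, every integral in
\eqref{e:env} exists, and \eqref{e:env} fails.
\end{proposition}

\begin{proof}
Let $\prec$ be a well-ordering of $[0,1]$ in which each point has countably
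many predecessors, and let $H\subseteq[0,1]$ be a set that is not Borel. Let
$X$ be the disjoint union of $X_1=[0,1]^{\mathbf N}$ and $X_2=[0,1]$. Define
$A_x\subseteq T$ by
\[
A_x=\begin{cases}
\{x_1,x_2,\dots\}&\text{if }x\in X_1,\\
\{t:x\prec t\}&\text{if }x\in H\subseteq X_2,\\
\emptyset&\text{if }x\in X_2\setminus H.
\end{cases}
\]
Every countable subset of $T$ is some $A_x$. For each $t$, the set
$\{x:t\in A_x\}$ is Borel, being a countable union of closed sets in $X_1$ and
countable in $X_2$.

Let $S$ be the disjoint union of $X\times\{+,-\}$ and a further copy of
$[0,1]$, whose points we call $r$. Set $p=tq-U$, where
\begin{align*}
q(t,(x,\pm))&=\tfrac12\pm\tfrac12\mathbf 1_{A_x}(t),&U(t,(x,\pm))&=t/2,\\
q(t,r)&=\mathbf 1_{\{t>r\}},&U(t,r)&=\max\{t-r,0\}.
\end{align*}
These functions are Borel in each variable separately. At $s=(x,+)$ with
$x\in H$, we have $\int_0^1q(t,s)\,dt=1$ but $U(1,s)-U(0,s)=\frac12$. So
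\eqref{e:env} fails.

Let $\Pi$ consist of the finitely supported $\pi$ for which
$\bar q(t)=E_\pi[q(t,s)]$ is non-decreasing and $E_\pi[U(t,s)]=\int_0^t\bar q$
for all $t$. Under such a belief, type $t$ loses
$\int_\theta^t(\bar q(\tau)-\bar q(\theta))\,d\tau\ge0$ by reporting $\theta$.
The mechanism is therefore robust incentive compatible. It remains to show that
$\Pi$ has full dimension. Let $g$ be Borel with $E_\pi[g]=0$ for all
$\pi\in\Pi$.

\emph{Step 1.} If $A_x=A_y$, then
$\frac12(\delta_{(x,+)}+\delta_{(y,-)})\in\Pi$. Hence
$g(x,\pm)=\pm\nu(A_x)$ for some set function $\nu$. If $A_x$ is the disjoint
union of $A_y$ and $A_z$, then
$\frac13(\delta_{(x,-)}+\delta_{(y,+)}+\delta_{(z,+)})\in\Pi$. Hence $\nu$ is
additive.

\emph{Step 2.} Since $\delta_r\in\Pi$, we have $g(r)=0$. If $A_x=\{r\}$, then
$\frac12(\delta_r+\delta_{(x,+)})\in\Pi$, so $\nu(\{r\})=0$. Thus $\nu$
vanishes on finite sets.

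\emph{Step 3.} Let $B=\{b_1,b_2,\dots\}$ be countably infinite. A nonempty
subset of $B$ is listed by the sequence whose $n$th term is $b_n$ if $b_n$ is
in the subset, and the first element of the subset otherwise. This map into
$X_1$ is Borel, so $\nu$ is Borel on $\{0,1\}^B$. By Steps 1 and 2, $\nu$ is
unaffected by changing finitely many coordinates. A Borel set with this
invariance is meager or comeager (Kechris, 1995, Theorem 8.47), so $\nu$ equals
a constant $\kappa$ on a comeager set.

Partitions $(B_1,B_2,B_3)$ of $B$ form the compact space $\{1,2,3\}^B$. The
maps sending a partition to $B_1$, $B_2$, $B_3$, and $B_1\cup B_2$ are
continuous and open, so they pull comeager sets back to comeager sets. By
Baire's theorem, there is a partition for which $\nu$ equals $\kappa$ on all
four sets. Then $\kappa=2\kappa$, and $\nu(B)=3\kappa=0$. Thus $\nu$ vanishes
on countable sets.

\emph{Step 4.} If $x\prec y$ are in $H$, then $A_x$ is the disjoint union of
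$A_y$ and a countable set, so $\nu(A_x)=\nu(A_y)$. On $X_2$, the Borel function
$g(\cdot,+)$ is therefore a constant multiple of $\mathbf 1_H$. Since $H$ is
not Borel, the constant is zero. Hence $g=0$.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Clarke, F. H. (1983). \emph{Optimization and Nonsmooth Analysis}. Wiley.
\item Cr\'emer, J., and R. McLean (1988). Full extraction of the surplus in
Bayesian and dominant strategy auctions. \emph{Econometrica} 56, 1247--1257.
\item Dudley, R. M. (2002). \emph{Real Analysis and Probability}. Cambridge
University Press.
\item Kechris, A. S. (1995). \emph{Classical Descriptive Set Theory}. Springer.
\item Kuratowski, K., and C. Ryll-Nardzewski (1965). A general theorem on
selectors. \emph{Bulletin de l'Acad\'emie Polonaise des Sciences} 13, 397--403.
\item Liu, S. L. (2026). A comment on ``The converse envelope theorem.''
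arXiv:2612.06463.
\item Lopomo, G., L. Rigotti, and C. Shannon (2018). Uncertainty and robustness
of surplus extraction. arXiv:1811.01320.
\item Lopomo, G., L. Rigotti, and C. Shannon (2021a). Uncertainty in mechanism
design. arXiv:2108.12633.
\item Lopomo, G., L. Rigotti, and C. Shannon (2021b). Detectability, duality,
and surplus extraction. arXiv:1905.12788.
\item McAfee, R. P., and P. J. Reny (1992). Correlated information and
mechanism design. \emph{Econometrica} 60, 395--421.
\item Milgrom, P., and I. Segal (2002). Envelope theorems for arbitrary choice
sets. \emph{Econometrica} 70, 583--601.
\item Oll\'ar, M., and A. Penta (2025). Incentive compatibility and belief
restrictions. Economics Working Paper 1918, Universitat Pompeu Fabra.
\item Phelps, R. R. (2001). \emph{Lectures on Choquet's Theorem}, 2nd ed.
Springer.
\item Rahman, D. (2012). Surplus extraction on arbitrary type spaces. Working
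paper.
\item Royden, H. L., and P. M. Fitzpatrick (2010). \emph{Real Analysis}, 4th
ed. Prentice Hall.
\item Rudin, W. (1991). \emph{Functional Analysis}, 2nd ed. McGraw-Hill.
\item Sierpi\'nski, W. (1920). Sur les rapports entre l'existence des
int\'egrales $\int_0^1 f(x,y)dx$, $\int_0^1 f(x,y)dy$ et
$\int_0^1dx\int_0^1 f(x,y)dy$. \emph{Fundamenta Mathematicae} 1, 142--147.
\item Sinander, L. (2022). The converse envelope theorem. \emph{Econometrica}
90, 2795--2819.
\end{list}

\end{document}
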